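\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dist}{dist}

\title{Cut point trees and JSJ-trees from a Helly property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the theorems of Papasoglu and Swenson that
the cut points of a continuum, and the cut pairs of a continuum without
cut points, are encoded by canonical $\R$--trees.
\end{abstract}

\maketitle

\section{Introduction}

That cut points are arranged like the points of a tree has been known
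since Whyburn's work \cite{WHY} on locally connected continua. Here a
continuum is a compact connected metric space, and a cut point is a
point with disconnected complement. In a continuum without cut points,
a cut pair is a pair of points with disconnected complement.

Group boundaries supply the reason for dropping local connectedness.
Bowditch \cite{BOW} developed the theory of pretrees in order to extract
trees from the boundaries of hyperbolic groups. Swenson \cite{SWE}
attached a ``big tree'' to the cut points of an arbitrary continuum.
Papasoglu and Swenson \cite{PS} proved that this tree is a real tree,
and that it has an $\R$--tree metric whose topology is canonical, so
that homeomorphisms of the continuum act on it by homeomorphisms. They
obtained the same result for cut pairs. The tree in that case is called
the JSJ-tree.

In this paper we prove both results at once. The difficulty with cut
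pairs is that they can cross. In \cite{PS} crossing pairs are assembled
into necklaces, the gaps of a necklace and their sides are analysed,
the pretree axioms are checked case by case, and a separate argument
shows that there are only countably many necklaces and inseparable
pairs. The extension to larger finite cuts in \cite{PS2} rests on a
structure theory of ``wheels''. The closest later work is Swenson's
\cite{SWE2}, which builds a complete median pretree from a family of
non-crossing closed separators. It allows infinite separators, which we
do not. On the other hand it needs the necklaces or wheels as input, it
assumes a countability condition to get preseparability, and it treats
the axioms, completeness and medians by separate case analyses.

Our construction uses no structure theory of crossing cuts. We take the
components of the crossing graph as vertices, and we define intervals
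by half-spaces, so that the pretree axioms become formal. One Helly
property gives both medians and completeness. One increasing real
function replaces the countability arguments, and the metric is given
by a formula. All this is done in Section~\ref{S:tree}, for separating
sets of the smallest possible size $k$, whatever $k$ is.
Sections~\ref{S:point} and~\ref{S:pair} only compare definitions: they
show that for $k=1$ and $k=2$ we have built the trees of \cite{PS}. One
clause in the definition of the JSJ-tree has to be read with care; see
Example~\ref{E:sine}.

Several ingredients are borrowed. Lemmas~\ref{L:corner}
and~\ref{L:cross} are the usual corner arguments for minimum cuts
(compare \cite{PS,PS2,SWE2}), and components of the crossing graph are
a standard tool for cuts in finite graphs \cite{BEN}. Trees built from
nested half-spaces go back to Dunwoody \cite{DUN}. Haulmark and Manning
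\cite{HM} apply half-spaces to separating sets under a finiteness
hypothesis. The choices of branches in Lemma~\ref{L:flow} are
Bowditch's flows \cite{BOW}, and the set $Z$ there plays the part of
the boundary of a nested union in \cite{PS,SWE2}. Our increasing
function is a variant of a Whitney map. The idea of giving terminal
edges length one, while the rest of the tree gets summable lengths, is
from \cite{PS}.

\section{Preliminaries}

\begin{Def}[Pretrees]
A \emph{pretree} is a set in which each two elements $x,y$ are assigned
a subset $[x,y]=[y,x]$ containing them, so that:
\begin{enumerate}
\item[(P1)] $[x,x]=\{x\}$;
\item[(P2)] if $z\in[x,y]$ and $y\in[x,z]$, then $y=z$;
\item[(P3)] $[x,y]\subset[x,z]\cup[z,y]$ for all $z$.
\end{enumerate}
We write $(x,y)$ and $[x,y)$ for the interval with the indicated ends
removed. Distinct $x,y$ are \emph{adjacent} if $(x,y)=\emptyset$. An
element is \emph{terminal} if it is in no open interval. A set is
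\emph{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$.
\end{Def}

These are the axioms of \cite{PS}, written for closed intervals. We use
two elementary facts from \cite{BOW}. First, $[a,b]$ is linearly
ordered by setting $x\le y$ if $x\in[a,y]$, and its subintervals are
the intervals of this order. Second, $[x,y]\cap[y,z]\cap[z,x]$ has at
most one element, the \emph{median} $m$ of $x,y,z$. When $m$ exists,
$[x,y]\cap[x,z]=[x,m]$.

\begin{Def}
A pretree is \emph{median} if every triple has a median. It is
\emph{complete} if every nonempty subset of a closed interval has a
supremum there. It is \emph{preseparable} if each interval has a
countable subset meeting all its nondegenerate closed subintervals.
\end{Def}

From a median pretree we form a set $T$ by inserting an \emph{edge},
a copy of the real interval $(0,1)$, between each two adjacent elements
$x,y$. The median of $x,y,z$ is $x$ or $y$, so each $z$ faces exactly
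one end of this edge. Intervals therefore extend to $T$ in the evident
way, and $T$ is again a median pretree.

For $s\neq z$ in $T$ put $U(s,z)=\{t: z\notin[s,t]\}$. By (P3), for
fixed $z$ these sets are convex and partition $T-\{z\}$. Together they
generate the \emph{weak topology} of $T$, which induces the order
topology on each interval.

\begin{Def}
A \emph{big arc} is a nondegenerate compact connected linearly ordered
space. A \emph{real tree} is a space in which any two points are the
ends of a unique big arc, and this big arc is homeomorphic to $[0,1]$.
An \emph{$\R$--tree} is a metric space in which any two points are the
ends of a unique arc, and this arc is isometric to a real interval.
\end{Def}

A set $C\subset X$ \emph{separates} $x$ from $y$ if $X-C$ is the
disjoint union of two relatively open sets, one containing $x$ and the
other $y$. It separates $X$ if $X-C$ is disconnected.

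From now on $X$ is a nondegenerate continuum, and $k\ge1$ is an integer
such that no set of fewer than $k$ points separates $X$.

\begin{Def}
A \emph{cut} is a set $C$ of $k$ points that separates $X$. If $X-C$ is
the disjoint union of nonempty open sets $U$ and $U^*$, we call $U$ and
$U^*$ \emph{sides} of $C$. Two cuts \emph{cross} if one separates two
points of the other. A set is \emph{inseparable} if no cut separates
two of its points.
\end{Def}

The boundary of a side $U$ of $C$ lies in $C$ and separates $X$. Hence
$\bd U=C$ and $U^*=X-\ov U$.

\begin{Lem}\label{L:corner}
Let $U,V$ be sides, and let
$E=(\bd U\cap\ov V)\cup(\ov U\cap\bd V)$. If $|E|<k$, then
$U\cap V=\emptyset$. In particular, if $\bd U\ne\bd V$ and each of
$U,V$ misses the boundary of the other, then $U\cap V=\emptyset$ and
$|\ov U\cap\ov V|<k$.
\end{Lem}

\begin{proof}
The open set $U\cap V$ is not dense, and its boundary lies in $E$. If
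it were nonempty, this boundary would separate $X$. In the second
statement $E=\bd U\cap\bd V$, and $\ov U\cap\ov V=(U\cap V)\cup E$.
\end{proof}

\begin{Lem}\label{L:cross}
If two cuts cross, then every side of either one meets the other.
\end{Lem}

\begin{proof}
Let $C$ meet both sides $V,V^*$ of $D$, and suppose that a side $U$ of
$C$ misses $D$. The set $E$ of Lemma~\ref{L:corner} is $C\cap\ov V$, a
proper subset of $C$. So $U$ misses $V$. Likewise it misses $V^*$, and
so it is empty, which is absurd. Thus every side of $C$ meets $D$. In
particular $C$ separates two points of $D$, and we may exchange their
roles.
\end{proof}

\section{Trees of cuts}\label{S:tree}

\begin{Def}
A \emph{cluster} is a class of cuts under the equivalence relation
generated by crossing. We also regard it as a subset of $X$, the union
of its cuts. Its \emph{sides} are the sides of its cuts. A \emph{piece}
is a maximal inseparable set that has at least $k$ points and is not a
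cut. Clusters and pieces are called \emph{vertices}, and $\cV$ is the
set of all vertices.
\end{Def}

By Lemma~\ref{L:cross}, a cut is inseparable if and only if it is a
cluster by itself. By Zorn's Lemma, an inseparable set with more than
$k$ points is contained in a piece.

\begin{Lem}\label{L:side}
If $U$ is a side of a cluster $K$, then every vertex other than $K$
meets exactly one of $U,U^*$.
\end{Lem}

\begin{proof}
A piece, or a cut not belonging to $K$, cannot meet both. It is not
contained in $\bd U$, so it meets one. It remains to exclude crossing
cuts $D,D'$, not belonging to $K$, with $D$ meeting $U$ and $D'$
meeting $U^*$. Since $D'$ does not cross $\bd U$, it has a side $V$
missing $\bd U$. Also $\bd V=D'$ misses $U$. By Lemma~\ref{L:corner}
the open set $V$ misses $U$, and hence misses $\ov U\supset D$. This
contradicts Lemma~\ref{L:cross}.
\end{proof}

\begin{Def}
A vertex $A\neq K$ \emph{lies in} a side $U$ of the cluster $K$ if it
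meets $U$, or equivalently if $A\subset\ov U$. Two vertices other than
$K$ are in the same \emph{branch at $K$} if they lie in the same sides
of $K$. We write $K(A)$ for the branch containing $A$. The
\emph{half-spaces at $K$} are the branches at $K$ and their complements
in $\cV$. For $A,B\in\cV$, let $[A,B]$ be the set of vertices that
belong to every half-space containing $A$ and $B$.
\end{Def}

\begin{Lem}\label{L:nest}
Let $K,L$ be distinct clusters.
\begin{enumerate}
\item[(a)] If $U$ is a side of $K$ missing $L$, and $V$ is a side of
$L$ missing $K$, then $U\cap V=\emptyset$ and no vertex lies in both.
\item[(b)] A half-space at $L$ that does not contain $K$ is a subset of
$K(L)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from Lemma~\ref{L:corner}, because every vertex has at
least $k$ points. A vertex outside both $K(L)$ and $L(K)$ would lie in
two sides as in (a), so $K(L)\cup L(K)=\cV$. The half-space in (b) is
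disjoint from $L(K)$, and (b) follows.
\end{proof}

\begin{Thm}\label{T:pretree}
$\cV$ is a pretree. A cluster $K$ belongs to $[A,B]$ if and only if no
branch at $K$ contains both $A$ and $B$. Every nondegenerate closed
interval contains a cluster.
\end{Thm}

\begin{proof}
By Lemma~\ref{L:nest}(b), any half-space not containing $K$ is a subset
of one branch at $K$. This gives the second statement. If $A,B$ are
distinct pieces, then some cut separates two points of $A\cup B$, and
its cluster is in $[A,B]$. This gives the third.

It follows that for distinct vertices there is a half-space containing
exactly one of them. Hence (P1) holds. For (P2), let $B\ne C$ and take
a half-space containing exactly one of $B,C$. After passing to the
complement it also contains $A$, so $C\notin[A,B]$ or $B\notin[A,C]$.

Next, for any two half-spaces $H,H'$, one of the four intersections of
$H$ or its complement with $H'$ or its complement is empty. Indeed, we
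may assume that $H'$ is a branch at $K$ and $K\notin H$. Then $H$ is a
subset of $H'$ or is disjoint from it.

Now suppose that $D\notin[A,C]\cup[C,B]$. Choose half-spaces $H\ni A,C$
and $H'\ni C,B$, neither containing $D$. They meet, and so do their
complements. So one contains the other, and the larger one shows that
$D\notin[A,B]$. This is (P3).
\end{proof}

Suppose that a branch $\beta_K$ is chosen at every cluster $K$, and
that any two chosen branches meet. Call a side of $K$ \emph{small} if
the vertices of $\beta_K$ miss it. Exactly one of $U,U^*$ is small, so
the set $Z$ of points of $X$ that are in no small side is inseparable.
For a vertex $A$, let $G_A$ be the union of the small sides of all
clusters $K$ with $A\notin\beta_K$.

\begin{Lem}\label{L:flow}
The set $G_A$ is open and closed in $X-Z$. If $A\notin\beta_K$ for some
$K$, then $A\subset\ov{G_A}$. If every $\beta_K$ contains $A$ or $B$,
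then $G_A\cap G_B=\emptyset$.
\end{Lem}

\begin{proof}
Suppose that small sides $U$ of $K$ and $V$ of $L$ meet, with $K\ne L$.
We claim that, after exchanging the two if necessary,
\begin{equation}\label{E:nest}
V\subset U\quad\text{and}\quad\beta_K\subset\beta_L .
\end{equation}
By Lemma~\ref{L:nest}(a) we may assume that $L$ lies in $U$, so that
$L\notin\beta_K$. By Lemma~\ref{L:nest}(b), $\beta_K\subset L(K)$.
Since $\beta_L$ meets $\beta_K$, we have $\beta_L=L(K)$. Thus $K$
misses $V$, while $L$ misses $U^*$. By Lemma~\ref{L:nest}(a), $V$
misses $U^*$ and hence its closure $X-U$. This proves \eqref{E:nest}.

By \eqref{E:nest}, a small side that meets $G_A$ is contained in $G_A$.
This is the first statement. If $G_A$ meets $G_B$, then \eqref{E:nest}
gives comparable branches $\beta_K\not\ni A$ and $\beta_L\not\ni B$,
possibly equal. The smaller contains neither $A$ nor $B$, which proves
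the third statement. For the second, either $A$ lies in a small side of
$K$, or $A=K$ and each of its cuts bounds a small side.
\end{proof}

\begin{Thm}\label{T:helly}
Any nonempty family of pairwise intersecting closed intervals of $\cV$
has a common vertex. Consequently $\cV$ is median and complete.
\end{Thm}

\begin{proof}
Suppose that such a family $\cJ$ has no common vertex. Each cluster $K$
is missed by some member of $\cJ$, and that member is a subset of a
branch $\beta_K$ at $K$. So $\beta_K$ meets every member of $\cJ$, and
any two of these branches meet. Moreover:
\begin{enumerate}
\item[(i)] If $[A,B]\in\cJ$, then every $\beta_K$ contains $A$ or $B$.
Otherwise its complement would contain $[A,B]$.
\item[(ii)] Every vertex $A$ is outside some $\beta_K$. Indeed, some
half-space $H\not\ni A$ contains a member of $\cJ$. If $H$ is a
half-space at $K$, then $\beta_K$ meets $H$, so $\beta_K\subset H$.
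\end{enumerate}
By Lemma~\ref{L:flow}, for each $[A,B]\in\cJ$ the sets $G_A,G_B$ are
disjoint, nonempty, and open and closed in $X-Z$. Therefore $Z$
separates $X$, and $|Z|\ge k$.

If $|Z|=k$, then $Z$ is an inseparable cut, hence a cluster. For each
$[A,B]\in\cJ$, the set $G_A$ is a side of $Z$ with
$A\subset\ov{G_A}$ and $B\subset\ov{G_A^*}$. So $Z\in[A,B]$, and $Z$ is
a common vertex after all.

If $|Z|>k$, then $Z$ is contained in a piece $P$. For every small side
$U$, the set $Z$ meets $U^*$, so $P$ lies in $U^*$. Thus $P$ belongs to
every $\beta_K$, contrary to (ii).

A common vertex of $[A,B]$, $[B,C]$ and $[C,A]$ is a median. For a
nonempty subset $S$ of a closed interval, consider the intervals
$[A,B]$ with $A\in S$ and $B$ an upper bound of $S$. They meet
pairwise, and a common vertex is the supremum of $S$.
\end{proof}

We record a consequence. If $P$ is a piece distinct from $A$ and $B$,
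then
\begin{equation}\label{E:piece}
P\in(A,B)\iff [A,P)\cap(P,B]\ \text{contains no cluster}.
\end{equation}
Indeed this intersection is $[M,P)$, where $M$ is the median of
$A,B,P$, and Theorem~\ref{T:pretree} applies.

\begin{Thm}\label{T:sep}
Every closed interval of $\cV$ admits a strictly increasing real
function. Hence $\cV$ is preseparable, and each interval contains only
countably many adjacent pairs.
\end{Thm}

\begin{proof}
For $A\in[A_0,A_1]$, let $F_A^-$ and $F_A^+$ be the closures in $X$ of
the unions of the vertices in $[A_0,A]$ and in $[A,A_1]$. Take a dense
sequence $(x_n)$ in $X$ and put
\[
h(A)=\sum_{n}2^{-n}\bigl(\dist(x_n,F_A^+)-\dist(x_n,F_A^-)\bigr).
\]
As $A$ increases, $F_A^-$ grows and $F_A^+$ shrinks. A closed set is
determined by its distances from the $x_n$. So it suffices to show, for
$A<B$, that $F_A^-\ne F_B^-$ or $F_A^+\ne F_B^+$.

Since $[A,B]$ contains a cluster, by monotonicity and symmetry we may
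assume that $A$ is a cluster. By Theorem~\ref{T:pretree}, $[B,A_1]$ is
a subset of one branch at $A$, and $[A_0,A)$ is empty or a subset of
another. So $A$ has a side $U$ such that $F_B^+\subset\ov U$ and the
vertices of $[A_0,A)$ miss $U$. If $A$ meets $U^*$, then
$F_A^+\ne F_B^+$. Otherwise $A=\bd U$ by Lemma~\ref{L:cross}. Then
$F_A^-$ misses $U$ while $B$ meets $U$, so $F_A^-\neq F_B^-$.

The suprema of the nonempty sets $\{A:h(A)\le r\}$, with $r$ rational,
form a countable set meeting every nondegenerate closed subinterval.
Distinct adjacent pairs $A<B$ give disjoint real intervals
$(h(A),h(B))$.
\end{proof}

Let $T$ be obtained from $\cV$ by inserting edges.

\begin{Thm}\label{T:main}
In the weak topology $T$ is a real tree. There is a metric $d$ making
$T$ an $\R$--tree whose arcs are its intervals. The topology of $d$ is
canonical, and the homeomorphism group of $X$ acts on $(T,d)$ by
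homeomorphisms.
\end{Thm}

\begin{proof}
By Theorems~\ref{T:helly} and~\ref{T:sep}, a nondegenerate closed
interval of $T$ is complete, has no adjacent elements, and has a
countable order-dense subset. By Cantor's characterization of the real
line it is order isomorphic to $[0,1]$.

We first cover most of $T$ by countably many intervals. Every nonempty
open subset of $X$ contains a nondegenerate continuum
\cite[Corollary 5.5]{NAD}. That continuum either meets a cut, or is
inseparable and so is contained in a piece. Hence there is a countable
set $Q$ of vertices whose union is dense in $X$. Let
$I_n=[a_n,b_n]$ list the intervals of $T$ with ends in $Q$. Their union
is convex by (P3). It contains every cluster, since opposite sides
$U,U^*$ of a cluster both meet members of $Q$. A nonterminal piece is
between two clusters, by Theorem~\ref{T:pretree}. So, calling an edge
\emph{free} if one of its ends is a terminal piece, we see that
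$\bigcup I_n$ contains all of $T$ except possibly terminal pieces and
points of free edges.

Discard any degenerate $I_n$ and identify the others with $[0,1]$, in
increasing order from $a_n$. Let $f_n(x)\in[0,1]$ be the median of
$a_n,b_n,x$. For $z\in I_n$,
\[
f_n(x)<f_n(z)\iff z\notin[a_n,x],\qquad
f_n(x)>f_n(z)\iff z\notin[b_n,x].
\]
These conditions define convex, weakly open sets of points $x$. So
$f_n$ is weakly continuous, and it is monotone on every interval.
An interval $[x,y]$ meets at most two free edges; let $\ell(x,y)$ be
the total length of its intersections with them. By (P3), $\ell$ is a
pseudometric. Put
\[
d(x,y)=\ell(x,y)+\sum_n2^{-n}\,|f_n(x)-f_n(y)|.
\]
Along each interval, $d$ is additive and continuous. If $x\ne y$, then
the uncountable set $(x,y)$ has two points in one $I_n$ or in one free
edge, so $d(x,y)>0$. Thus $d$ is a metric, and $[x,y]$ is isometric to
$[0,d(x,y)]$.

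The set $U(s,z)$ is $d$--open, because it contains the open ball of
radius $d(t,z)$ about each of its points $t$. So in both the weak and
the metric topology, each $z\in(x,y)$ separates $x$ from $y$. Every big
arc from $x$ to $y$ therefore contains the arc $[x,y]$, and so equals
it. This proves the first two statements.

The topology of $d$ is generated by the weakly open sets and the open
$\ell$--balls. Indeed these sets are $d$--open, and in the topology
they generate, $d(x,\cdot)$ is a uniform limit of continuous functions.
This description involves no choices. A homeomorphism of $X$ induces an
automorphism of $\cV$, which we extend isometrically over the edges.
The extension preserves intervals and $\ell$, so it is a homeomorphism
of $(T,d)$. The construction respects composition.
\end{proof}

\section{Cutpoint trees}\label{S:point}

Let $k=1$, so that $X$ is any nondegenerate continuum. We recall the
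definition from \cite{SWE,PS}. For $a,b\in X$ let $(a,b)$ be the set of
cut points separating $a$ from $b$, and add ends to form half-open
intervals. Two non-cut points $a,b$ are equivalent if
$(a,b)=\emptyset$. The set $\cP$ consists of the cut points and the
equivalence classes of non-cut points. Given three distinct elements
with representatives $a,b,c$, the third is between the other two if $c$
is a cut point and $c\in(a,b)$, or if $c$ is not a cut point and
$[a,c)\cap(c,b]=\emptyset$. Inserting edges in $\cP$ gives the
\emph{cut point tree}.

\begin{Thm}\label{T:point}
$\cP$ is canonically isomorphic to $\cV$. Hence it is a complete
preseparable median pretree, and Theorem~\ref{T:main} holds for the cut
point tree.
\end{Thm}

\begin{proof}
No two cuts cross, so the clusters are the cut points. A class of
non-cut points is inseparable, so it is contained in a piece, and it
consists of all the non-cut points of that piece. Distinct pieces can
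share only a cut point, since there is a cluster between them. To get a
bijection we must show that every piece $P$ contains a non-cut point.

For a singleton this holds by definition, so let $|P|>1$. By
maximality, $P$ is the intersection of the sets $\ov U$ containing it,
where $U$ is a side. If $Y\supset P$ is a continuum, then so is
$Y\cap\ov U$, being the image of $Y$ under the map collapsing $U^*$ to
the point $\bd U$. So $P$ is a directed intersection of continua. Hence
it is a continuum, and is uncountable. Each cut point in $P$ has a side
missing $P$, and these open sets are disjoint by Lemma~\ref{L:corner}.
So $P$ contains only countably many cut points.

The two betweenness relations agree at cut points by
Theorem~\ref{T:pretree}, and then at pieces by \eqref{E:piece}.
\end{proof}

This contains Theorems 13 and 14 of \cite{PS}.

\section{JSJ-trees}\label{S:pair}

Let $X$ have no cut points and let $k=2$. If a connected set is the
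union of two relatively closed sets with exactly one common point, then
both are connected. Applying this to $X-\{c\}$, we see that
$\ov U-\{c\}$ is connected for every side $U$ and every $c\in\bd U$. In
particular $\ov U$ is a continuum.

\begin{Def}[\cite{PS}]
A set $\{x_1,\dots,x_n\}$ with $n\ge3$ is \emph{cyclic} if, for a
suitable numbering mod $n$, $X$ is a union of continua $M_1,\dots,M_n$
with $M_{i-1}\cap M_i=\{x_i\}$ and with nonconsecutive $M_i$ disjoint.
A cut pair is also cyclic; here we take $M_1=\ov U$ and
$M_2=\ov{U^*}$ for a side $U$. An infinite set is cyclic if all its
finite subsets with at least two points are. A \emph{necklace} is a
maximal cyclic set with at least three points. The set $\cR$ consists
of the necklaces, the inseparable cut pairs, and the maximal
inseparable sets with at least two points.
\end{Def}

Merging consecutive $M_i$ shows that any subset of a cyclic set with at
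least two points is cyclic.

\begin{Lem}\label{L:necklace}
The necklaces with at least four points are the clusters with more than
one cut, and the other necklaces are pieces. Hence $\cR=\cV$.
\end{Lem}

\begin{proof}
We first show, as in \cite[Lemma 17]{PS}, that if a cut $D$ separates
two points of a finite cyclic set $F$, then $F\cup D$ is cyclic. Say
$x_1\in V$ and $x_j\in V^*$, where $V$ is a side of $D$. The continua
$M_1\cup\dots\cup M_{j-1}$ and $M_j\cup\dots\cup M_n$ share only $x_1$
and $x_j$, so each contains exactly one point of $D$. A point
$p\in D-F$ is in just one $M_i$. The rest of its chain misses $D$, so
one of $x_i,x_{i+1}$ is in $V$ and the other is in $V^*$. Replace $M_i$
by $M_i\cap\ov V$ and $M_i\cap\ov{V^*}$, which are continua meeting
only in $p$. Doing this for each $p\in D-F$ proves the claim.

Adding one cut at a time, we find that a cluster with more than one cut
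is a cyclic set with at least four points. Conversely, in a finite
cyclic set with $n\geq4$ the pairs $\{x_i,x_{i+2}\}$ are cuts, each
crossing the next, so the set is contained in a cluster. By
Lemma~\ref{L:side}, no other vertex contains it. Hence every cyclic set
with at least four points is contained in exactly one cluster. This
proves the first assertion.

A necklace with three points is inseparable, by the claim. It is a
maximal inseparable set, since $\{x_i,x_{i+1}\}$ separates every other
point of $M_i$ from $x_{i+2}$.
\end{proof}

\begin{Lem}\label{L:adjacent}
If $A,S$ are distinct vertices and $A\subset S$, then $A$ is an
inseparable cut adjacent to $S$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:side}, $A$ is not a cluster with more than one cut. If
$A$ were a piece, then $S$ would be a necklace with at least four
points. But any two points of such a necklace form a cut, and no three
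form an inseparable set. So $A$ is an inseparable cut $\{x_1,x_2\}$.

Every side meeting $A$ meets $S$, so $(A,S)$ contains no cluster.
Suppose that it contains a piece $P$. By Theorem~\ref{T:pretree}, $S$
is then a cluster. Extend $A$ to a cyclic set
$\{x_1,x_2,x_3,x_4\}\subset S$; the points $x_1,x_2$ are consecutive
because $A$ is inseparable. As $P$ and $A$ are in the same branch at
$S$, we have $P\subset(M_4\cup M_1)\cap(M_1\cup M_2)=M_1$. So $A$
separates a point of $P$ from $x_3$. Then $A\in(P,S)$, which
contradicts $P\in(A,S)$.
\end{proof}

For distinct $A,S,B\in\cR$, the definition in \cite{PS} puts $S$
between $A$ and $B$ in the following cases.
\begin{enumerate}
\item[(1)] $S$ is an inseparable cut pair, and it separates a point of
$A$ from a point of $B$.
\item[(2a)] $S$ is not an inseparable cut pair, and one of $A,B$, say
$A$, is contained in $S$ and is not between $S$ and $B$.
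\item[(2b)] $S$ is not an inseparable cut pair, $S$ separates a point
of $A$ from a point of $B$, and no inseparable cut pair is both between
$A$ and $S$ and between $S$ and $B$.
\end{enumerate}
For a necklace with at least four points, we read ``$S$ separates'' as
``some cut pair contained in $S$ separates''. The two are treated as
equivalent in \cite[Lemma 19]{PS}, but Example~\ref{E:sine} shows that
they differ and that this is the reading required. Inserting edges in
$\cR$ gives the \emph{JSJ-tree}.

\begin{Thm}\label{T:pair}
This betweenness relation is that of $\cV$. Hence $\cR$ is a complete
preseparable median pretree, and Theorem~\ref{T:main} holds for the
JSJ-tree.
\end{Thm}

\begin{proof}
All intervals below are those of $\cV$. Case (1) agrees with
Theorem~\ref{T:pretree}, so let $S$ not be an inseparable cut. If
$A\subset S$, then $A$ and $S$ are adjacent. So exactly one of
$A\in(S,B)$ and $S\in(A,B)$ holds, in agreement with (2a). We may now
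assume that $A,B\not\subset S$.

Suppose that $S\in(A,B)$, so that $(A,S)\cap(S,B)=\emptyset$. If $S$ is
a cluster, one of its cuts separates $A-S$ from $B-S$. If $S$ is a
piece, apply Lemma~\ref{L:flow} with $\beta_K=K(S)$. Then $Z=S$ by
maximality, and the disjoint sets $G_A\supset A-S$ and $G_B\supset B-S$
are open and closed in $X-S$. In both cases (2b) holds.

Suppose now that $S\notin(A,B)$ and that $(A,S)\cap(S,B)$ contains no
inseparable cut. We show that $S$ separates no point of $A$ from a
point of $B$.

Let $S$ be a cluster, and suppose that a cut $C\subset S$ separates two
such points. If $C$ crosses another cut, then both belong to the
cluster $S$ by Lemma~\ref{L:side}, giving $S\in(A,B)$. Otherwise $C$ is
a vertex of $(A,B)$ adjacent to $S$, and $S\notin(A,B)$ forces
$C\in(A,S)\cap(S,B)$. Both are excluded.

Let $S$ be a piece. By \eqref{E:piece} there is a cluster
$K\in[A,S)\cap(S,B]$. A cut of $K$ contained in $S$ would be
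inseparable, so equal to $K$, and distinct from $A$ and $B$. This is
excluded. Hence $\ov U-S$ is connected for each side $U$ of $K$ that
misses $S$. Every cut of $K$ has such a side, and two of these
connected sets meet if their cuts are equal or cross
(Lemma~\ref{L:cross}). Their union is therefore a connected subset of
$X-S$, and it contains $A-S$ and $B-S$.
\end{proof}

This contains Lemmas 26, 27 and 30 and Corollary 31 of \cite{PS}.

\begin{Ex}\label{E:sine}
Take the graph of $\sin(1/x)$, $0<x\le1$, with its limit arc
$L=\{0\}\times[-1,1]$. Attach two disjoint arcs by their ends: one from
$(1,\sin1)$ to the origin, and one, $H$, from $(0,\frac12)$ to $(0,1)$.
The resulting continuum $X$ has no cut points. Let $S$ be the union of
the graph and the first arc. Then $S$ and $H$ are necklaces, $L$ is a
piece, and $H\cap L$ is the only inseparable cut. The part of $L$ below
the origin is open and closed in $X-S$. So the set $S$ separates two
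points of $L$, although no cut pair does. Read literally, (2b) would
put $S$ between $H$ and $L$, and also $L$ between $H$ and $S$, contrary
to (P2).
\end{Ex}

\end{document}
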